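\documentclass[11pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\numberwithin{equation}{subsection}
\swapnumbers
\newtheorem{theor}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{pro}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exa}[equation]{Example}
\newtheorem{notn}[equation]{Notation}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\GG}{\mathbb G}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\mdeg}{\operatorname{mdeg}}
\newcommand{\pmmu}{{\pmb\mu}}
\newcommand{\stC}{\mathsf C}
\newcommand{\stF}{\mathsf F}
\newcommand{\stL}{\mathsf L}
\newcommand{\stN}{\mathsf N}
\newcommand{\stX}{\mathsf X}
\newcommand{\MM}{\mathsf M}
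\newcommand{\Mbar}{\overline{\mathsf M}}
\newcommand{\Mtw}{\widetilde{\mathsf M}}
\newcommand{\lv}{\vec{l}\,}

\begin{document}
\title{\textbf{Divisors at the nodes of a twisted curve\\
and Chiodo's theorem on $r$-spin structures}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Chiodo determined the multiindices $\lv$ for which the $r$th roots of
$\omega^{\otimes k}$ on $\lv$-stable twisted curves make up a finite
torsor. His proof passes through the \'etale cohomology of a twisted
curve, a spectral sequence, and two inductions on the dual graph.

We give a direct proof. Each node supports a Cartier divisor, and these
divisors, together with one smooth point, generate the Picard group
modulo the generalized Jacobian of the coarse curve. A line bundle has
$r^{2g}$ roots exactly when all its expressions in these generators have
coefficients divisible by $r$. Chiodo's numerical conditions are this
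statement, read one coefficient at a time.
\end{abstract}

\section{Introduction}
An $r$th root of a line bundle $F$ is a line bundle $L$ with an
isomorphism $L^{\otimes r}\to F$. The roots of the dualizing sheaf
$\omega$ of a curve are its $r$-spin structures. This paper gives a
short proof of the main theorem of \cite{Ch} on their moduli.

We fix $r\ge 2$. The base scheme is $B=\Spec\ZZ[1/N]$, for any positive
multiple $N$ of $r$.

\subsection{Stable curves: too few roots}
On a smooth curve of genus $g$, a line bundle of degree divisible by $r$
has $r^{2g}$ roots, permuted simply transitively by the $r$-torsion line
bundles. On a stable curve there may be fewer roots, or none. Thus the
finite torsor of roots over the stack $\MM_g$ of smooth curves is no
longer finite when it is naively extended to the stack $\Mbar_g$ of
stable curves. The compactifications of \cite{Ja}, \cite{AJ}, and
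\cite{CCC} supply the missing limits, but they are ramified over
$\Mbar_g$.

\subsection{Twisted curves: Chiodo's theorem}
Chiodo's remedy is to replace $\Mbar_g$ by a substack of the stack
$\Mtw_g$ of twisted curves \cite{AV} with stable coarse space of genus
$g\ge2$. Let $\lv=(l_0,\dots,l_{\lfloor g/2\rfloor})$ be a multiindex of
positive integers invertible on $B$. A curve in $\Mtw_g$ is
\emph{$\lv$-stable} if each of its nodes of type $i$ has a stabilizer of
order $l_i$. These curves form a smooth compactification $\MM_g(\lv)$ of
$\MM_g$, and $\Mtw_g$ contains no other compactifications
(Theorem \ref{thm:comp}). Write $\MM_g^{\stF,r}(\lv)$ for the stack of
$\lv$-stable curves endowed with an $r$th root of $\stF$. The main
result of \cite{Ch} is the following (Theorem 4.2.3 there; we use the
numbering of the arXiv version).

\medskip
\noindent{\bf \ref{thm:main} Theorem.}
{\it Let $\stF=\omega^{\otimes k}$, with $k\in\ZZ$. Then
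$\MM_g^{\stF,r}(\lv)$ is a smooth Deligne--Mumford stack, \'etale and
separated over $\MM_g(\lv)$. If $r$ divides $(2g-2)k$, the following
are equivalent.
\begin{enumerate}
\item[(a)] Over $\MM_g(\lv)$, the group stack $\MM_g^{\Ocal,r}(\lv)$ is
finite, and $\MM_g^{\stF,r}(\lv)$ is a finite torsor under it.
\item[(b)] The morphism $\MM_g^{\stF,r}(\lv)\to\MM_g(\lv)$ is finite.
\item[(c)] We have $r\mid l_0$, and $r\mid(2i-1)kl_i$ for
$1\le i\le\lfloor g/2\rfloor$.
\end{enumerate}
When they hold, $\MM_g^{\stF,r}(\lv)$ is proper, and the roots on smooth
curves form a dense open substack. For $\stF=\Ocal$, condition (c) reads
$r\mid l_0$. For $\stF=\omega$, it reads $r\mid(2i-1)l_i$ for all
$i\ge0$.}

\subsection{The existing approaches}
The substance of the theorem is a numerical criterion for a line bundle
on a single twisted curve to have $r^{2g}$ roots
\cite[Thm.~3.2.2]{Ch}. To prove it, Chiodo pushes the Kummer sequence
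forward to the coarse space in the derived category and computes the
cohomology of the stabilizers. He identifies a connecting homomorphism
first with a differential of a spectral sequence, and then with the
boundary map of the dual graph. An induction on the nonseparating nodes
treats $\Ocal$. A second induction, on the separating nodes, is used for
a general bundle, and the two implications are argued separately.

Deopurkar \cite[\S3]{De} obtains the case $\stF=\Ocal$, $r=2$ more
quickly, by applying the snake lemma to the sequence which presents the
Picard group as an extension of the character groups of the nodes.
Holmes and Orecchia \cite{HO} construct finite torsors of roots in much
greater generality, using the logarithmic and tropical Jacobians.

Several ingredients of our argument occur in earlier work. The rational
boundary map $e\mapsto\partial e/l_e$ is used in \cite[\S2]{ChNer} to
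describe the line bundles of multidegree zero on a twisted curve. Bishop
and Newman \cite{BN} describe the effect of one stacky node on the
Picard group by adjoining a root of a divisor supported on its two
preimages. Roots are indexed by flows modulo $r$ on the dual graph in
\cite{CCC} and \cite{APS}. What we add is the presentation and the count
described next.

\subsection{The present proof: one coefficient for each node}
At a node $e$, with coordinates $z$ and $w$ on the branches, the
stabilizer acts on $z$ and on $1/w$ by the same character. Hence the
rational function $(z,1/w)$ defines a Cartier divisor $D_e$. Fix a
smooth point $p$. Modulo the generalized Jacobian of the coarse curve,
which is $r$-divisible, every line bundle $\stF$ can be written as
\[
\Ocal\big(dp+\textstyle\sum_e a_eD_e\big),\qquad d,a_e\in\ZZ,
\]
and the different ways of doing so correspond to the cycles of the dual
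graph. Dividing by $r$ is now a question about a lattice, and the answer
is immediate: \emph{$\stF$ has $r^{2g}$ roots if and only if every such
expression is divisible by $r$.} The coefficient $a_e$ runs through a
congruence class if $e$ is nonseparating, and takes a single value if
$e$ is separating. These are Chiodo's two conditions.

This argument treats all line bundles and both implications at once. It
uses no \'etale or group cohomology, no logarithmic geometry, and no
induction. The passage from single curves to families is also shorter
than in \cite{Ch}, since it needs neither rigidification nor the
separatedness of Picard schemes. We rely on the classical theory of
nodal curves and on two foundational results which \cite{Ch} uses as
well: the algebraicity of the stack of line bundles, and Olsson's charts
for $\Mtw_g$. No result of \cite{Ch} is used.

\subsection{Structure of the paper}
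Section \ref{sect:term} sets the notation and states the quoted results.
In Section \ref{sect:roots} we reduce finiteness to a count of roots
(\S\ref{sect:stack}) and carry out the count (\S\ref{sect:count}).
Section \ref{sect:moduli} applies this to moduli. To cover both theorems
stated in the introduction of \cite{Ch}, we include there the
classification of the compactifications of $\MM_g$; for that statement
we claim no simplification.

\section{Terminology and preliminaries}\label{sect:term}
\subsection{Stacks}
A morphism of Deligne--Mumford stacks is called \emph{finite} if it is
proper and quasi-finite. It need not be representable, since every root
has the automorphisms $\pmmu_r$. Substacks are locally closed. A stack
$\mathsf T\to\stX$ acted on by a group stack $\mathsf G\to\stX$ is a
\emph{torsor} if it is flat and surjective over $\stX$ and the morphism
$\mathsf G\times_\stX\mathsf T\to\mathsf T\times_\stX\mathsf T$,
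$(\gamma,t)\mapsto(\gamma t,t)$, is an isomorphism. The letter $\Bbbk$
denotes an algebraically closed field over $B$.

\subsection{Nodal curves}\label{sect:nodal}
Let $C$ be a connected proper nodal curve of arithmetic genus $g$ over
$\Bbbk$. Let $V$ be its set of irreducible components and $E$ its set of
nodes. At each node $e$ we call one branch positive and the other
negative, and we write $e_+,e_-\in V$ for the components containing
them. The boundary map of the dual graph is
\[
\partial\colon\ZZ^E\to\ZZ^V,\qquad \partial e=e_+-e_-.
\]
As the graph is connected, the image of $\partial$ consists of the
vectors with sum zero. The group of cycles $H=\ker\partial$ is free of
rank $b=1-\#V+\#E$.

A node $e$ is \emph{separating} if normalizing it cuts $C$ into two
curves, its \emph{sides}. Its \emph{type} is then the smaller of their
genera. A nonseparating node $e$ has type $0$. It lies on a circuit of
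the graph, so there is a cycle $c\in H$ with $c_e=1$.

Let $J$ be the kernel of the multidegree $\mdeg\colon\Pic C\to\ZZ^V$.
It is the group of points of the generalized Jacobian, an extension of
an abelian variety of dimension $g-b$ by a torus of dimension $b$
\cite[\S9.2, Ex.~8]{BLR}. Therefore
\begin{equation}\label{eq:J}
\text{multiplication by $r$ on $J$ is surjective, with kernel of order
$r^{2g-b}$.}
\end{equation}

For $g\ge2$, the stack $\Mbar_g$ is an irreducible Deligne--Mumford
stack, smooth and proper over $B$. Its boundary is a relative normal
crossings divisor. For $0\le i\le\lfloor g/2\rfloor$, the curves with a
node of type $i$ form an irreducible component $\Delta_i$ of the
boundary, which surjects onto $B$; see \cite{DM} and \cite{Kn}.

\subsection{Twisted curves}
A \emph{twisted curve} over a scheme $X$ is a proper, flat, tame
Deligne--Mumford stack $\stC\to X$ with the following properties. Its
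coarse space $C\to X$ is a family of connected nodal curves, and
$\pi\colon\stC\to C$ is an isomorphism away from the nodes. \'Etale
locally on $C$ at a node, $\stC$ is
\[
\big[\Spec\big(A[z,w]/(zw-t)\big)\big/\pmmu_l\big],\qquad
\zeta\cdot(z,w)=(\zeta z,\zeta^{-1}w),
\]
with $\Spec A$ \'etale over $X$ and $t\in A$. We call $l$ the
\emph{order} of the node. The functions $x=z^l$ and $y=w^l$ are
coordinates on $C$. The stack $\Mtw_g$ classifies the twisted curves for
which $C$ is stable of genus $g$.

Let a geometric point of $\Mbar_g$ be given, with nodes
$e_1,\dots,e_m$. It has an affine \'etale neighbourhood $\Spec I$ over
which $e_j$ has equation $xy=t_j$, where $t_1,\dots,t_m$ are part of a
system of \'etale coordinates over $B$. After shrinking, no other nodes
occur, and the type of $e_j$ is constant along $\{t_j=0\}$.

\begin{theor}[Olsson {\cite[Thms.~1.9, 1.10, Rem.~1.11, \S5]{Ol}}]
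\label{thm:Ol}
The stack $\Mtw_g$ is a smooth Deligne--Mumford stack over $B$. Let
$h_1,\dots,h_m$ be positive integers invertible in $I$. In
$\Mtw_g\times_{\Mbar_g}\Spec I$, the condition that each $e_j$ have
order $h_j$ wherever it persists defines an open substack, isomorphic
over $\Spec I$ to
\begin{equation}\label{eq:chart}
\Big[\Spec\big(I[s_1,\dots,s_m]/(s_1^{h_1}-t_1,\dots,s_m^{h_m}-t_m)\big)
\Big/\pmmu_{h_1}\times\dots\times\pmmu_{h_m}\Big],
\end{equation}
where $\pmmu_{h_j}$ acts by scaling $s_j$.
\end{theor}

\subsection{Line bundles on twisted curves}
The next statement is \cite[Thm.~1.2]{HR} for morphisms to
$\mathsf B\GG_m$; see also \cite{Li}.

\begin{theor}\label{thm:LB}
Let $\stC\to X$ be a proper, flat, finitely presented algebraic stack
over a scheme. The stack $\mathsf{LB}$, whose objects over an $X$-scheme
$S$ are the line bundles on $\stC_S$, is algebraic and locally of finite
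presentation over $X$, with affine diagonal.
\end{theor}

Now let $\pi\colon\stC\to C$ be a twisted curve over $\Bbbk$, and let
$l_e$ be the order of the node $e$.

\begin{notn}[multiplicity]
The tangent line to the positive branch at $e$ generates the character
group of the stabilizer. For a line bundle $\stL$, we define
$m_e(\stL)\in\{0,\dots,l_e-1\}$ by requiring that the fibre of $\stL$ at
$e$ be the $m_e(\stL)$th power of this character.
\end{notn}

\begin{lem}\label{lem:descent}
The homomorphism $\pi^*$ identifies $\Pic C$ with the subgroup of
$\Pic\stC$ on which all the $m_e$ vanish.
\end{lem}
\begin{proof}
This is standard. Pullbacks have multiplicity zero, and $\pi^*$ is
injective because $\pi_*\Ocal_\stC=\Ocal_C$. If $m_e(\stL)=0$, averaging
a local generator of $\stL$ over $\pmmu_{l_e}$ gives an invariant local
generator. If this holds at every node, then $\pi_*\stL$ is invertible
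and $\pi^*\pi_*\stL\to\stL$ is an isomorphism.
\end{proof}

We thus regard $J\subset\Pic C$ as subgroups of $\Pic\stC$. By the lemma
$\Pic C$ has finite index, so the multidegree extends uniquely to a
homomorphism $\mdeg\colon\Pic\stC\to\QQ^V$. The degree $\deg_Z$ on a
subcurve $Z$ is the sum of the entries indexed by the components of $Z$.

\begin{exa}\label{exa:omega}
At a node of order $l$, the generator $(dx/x,-dy/y)$ of $\omega_C$ pulls
back to $l$ times the generator $(dz/z,-dw/w)$ of $\omega_\stC$. Hence
$\omega_\stC=\pi^*\omega_C$. It follows that $\omega_\stC^{\otimes k}$
has multiplicity zero at all nodes and total degree $(2g-2)k$. On a side
of genus $i$ of a separating node, its degree is $(2i-1)k$.
\end{exa}

\section{The $r$th roots of a line bundle}\label{sect:roots}
In this section the line bundle $\stF$ is arbitrary, and the coarse
curves need not be stable.

\subsection{The stack of roots: finiteness is a matter of counting}
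\label{sect:stack}
Let $\stC\to X$ be a twisted curve of genus $g$ over a locally
noetherian scheme, and let $\stF$ be a line bundle on $\stC$. We write
$\stF^{1/r}$ for the stack whose objects over an $X$-scheme $S$ are the
$r$th roots of $\stF_S$ on $\stC_S$. The tensor product makes
$\Ocal^{1/r}$ a group stack acting on $\stF^{1/r}$, and
\begin{equation}\label{eq:pseudo}
\Ocal^{1/r}\times_X\stF^{1/r}\longrightarrow
\stF^{1/r}\times_X\stF^{1/r},\qquad
(\stN,\stL)\mapsto(\stN\otimes\stL,\stL),
\end{equation}
is an isomorphism, with inverse
$(\stL',\stL)\mapsto(\stL'\otimes\stL^{-1},\stL)$.

\begin{pro}\label{pro:etale}
The stack $\stF^{1/r}$ is a Deligne--Mumford stack, \'etale over $X$.
Its diagonal over $X$ is finite and \'etale; in particular it is
separated over $X$.
\end{pro}
\begin{proof}
The stack $\stF^{1/r}$ is the fibre of the $r$th power morphism
$\mathsf{LB}\to\mathsf{LB}$ over the section $\stF$. By Theorem
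\ref{thm:LB} it is algebraic and locally of finite presentation, with
affine diagonal.

It is \'etale for the usual reason (compare \cite[\S3]{ACV} and
\cite[\S2]{AJ}). Let $S_0\subset S$ be a square-zero thickening of
$X$-schemes. The stacks $\stC_S$ and $\stC_{S_0}$ have the same small
\'etale site. On this site the local roots of $\stF_S$ form a
$\pmmu_r$-gerbe, and so do those of $\stF_{S_0}$. Since $\pmmu_r$ is
\'etale, restriction is a morphism of gerbes which is bijective on
automorphism sheaves, hence an equivalence. So
$\stF^{1/r}(S)\to\stF^{1/r}(S_0)$ is an equivalence. It follows that the
diagonal is \'etale, and that the stack is Deligne--Mumford and \'etale
over $X$.

The diagonal being affine, it remains to check that it satisfies the
valuative criterion of properness. Let $R$ be a discrete valuation ring
over $X$ with uniformizer $t$. Take two roots on $\stC_R$ and an
isomorphism between them on the generic fibre. On an \'etale chart
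$\Spec A\to\stC_R$ trivializing the bundles, the isomorphism is an
element $u\in A[1/t]$ with $u^r\in A^\times$. Here $t$ is not a zero
divisor in $A$, and $A/tA$ is reduced. Write $u=v/t^n$ with $v\in A$ and
$n\ge0$ minimal. If $n>0$, then $v^r\in tA$, so $v\in tA$, against
minimality. Thus $u\in A$, and $u$ is a unit. These local extensions are
unique, so they glue to an isomorphism of roots on $\stC_R$.
\end{proof}

For a geometric point $\xi\colon\Spec\Bbbk\to X$, let $n(\xi)$ be the
number of isomorphism classes of roots of $\stF_\xi$. Since
$H^0(\stC_\xi,\Ocal)=\Bbbk$ and every scalar is an $r$th power, $n(\xi)$
is also the number of $\stL\in\Pic\stC_\xi$ with
$\stL^{\otimes r}\cong\stF_\xi$.

\begin{pro}\label{pro:finite}
The morphism $\stF^{1/r}\to X$ is finite if and only if the function $n$
is finite and locally constant.
\end{pro}
\begin{proof}
Under either hypothesis $n$ is finite. Fix $\xi$, and put $q=n(\xi)$.
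As $\stF^{1/r}$ is \'etale over $X$, the $q$ roots at $\xi$ extend to
roots $\alpha_1,\dots,\alpha_q$ over a connected \'etale neighbourhood
$U$ of $\xi$. For $i\ne j$, the scheme $\Isom_U(\alpha_i,\alpha_j)$ is
finite and \'etale over $U$ with empty fibre at $\xi$, so it is empty.
Hence the image of the \'etale morphism
\[
\alpha=(\alpha_i)\colon\textstyle\bigsqcup_{i=1}^qU\longrightarrow
\stF^{1/r}\times_XU
\]
is open and has exactly $q$ points in each geometric fibre.

If $n$ is locally constant, $\alpha$ is surjective. Its source is proper
over $U$, and its target is separated and locally of finite type over
$U$. So the target is proper over $U$, and therefore finite.

Conversely, if $\stF^{1/r}$ is finite, the complement of the image of
$\alpha$ maps onto a closed subset of $U$ which misses $\xi$. Outside
this subset, $n$ equals $q$.
\end{proof}

\subsection{The roots on one twisted curve: a lattice computation}
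\label{sect:count}
Let $\pi\colon\stC\to C$ be a twisted curve of genus $g$ over $\Bbbk$.
The following criterion is \cite[Thm.~3.2.2]{Ch}.

\begin{theor}\label{thm:count}
Let $\stF$ be a line bundle on $\stC$ of total degree divisible by $r$.
It has at most $r^{2g}$ $r$th roots. It has exactly $r^{2g}$ if and only
if
\begin{enumerate}
\item[(i)] $r$ divides $l_e$ and $m_e(\stF)$, for every nonseparating
node $e$;
\item[(ii)] $r$ divides $l_e\deg_Z\stF$, for every separating node $e$
with side $Z$.
\end{enumerate}
\end{theor}

Condition (i) does not depend on the choice of the positive branch,
because exchanging the branches changes the sign of $m_e$ modulo $l_e$.
Condition (ii) does not depend on the choice of the side, because the
two numbers add up to $l_e\deg\stF$. We prove the theorem after
describing $\Pic\stC/J$ by generators and relations.

\begin{defn}[the divisor of a node]
In the chart $\{zw=0\}$ at a node $e$, let $z$ be the coordinate on the
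positive branch. Consider the rational function
\[
\varphi=\frac{z^2+w}{z+w^2}=
\begin{cases}
z&\text{on the positive branch,}\\
1/w&\text{on the negative branch.}
\end{cases}
\]
It is a unit away from the origin, and it satisfies
$\varphi(\zeta z,\zeta^{-1}w)=\zeta\varphi(z,w)$. Its Cartier divisor is
therefore $\pmmu_{l_e}$-invariant and supported at the origin. It
descends to the quotient stack, and extends by zero to a Cartier divisor
$D_e$ on $\stC$.
\end{defn}

On the positive branch $D_e$ is the divisor $\{z=0\}$, so the fibre of
$\Ocal(D_e)$ at $e$ is the tangent line to that branch. At the other
nodes $\Ocal(D_e)$ has multiplicity zero. Moreover
$\varphi^{l_e}=(x,1/y)$ is a local rational function on $C$, with a
simple zero on the positive branch and a simple pole on the negative
one. So $\Ocal(l_eD_e)$ comes from a line bundle on $C$ of multidegree
$\partial e$.

Fix a smooth point $p$ of $\stC$, on a component $v\in V$. Put
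\[
\Lambda=\ZZ\oplus\ZZ^E,\qquad
\stN(d,a)=\Ocal\big(dp+\textstyle\sum_ea_eD_e\big)
\quad\text{for }(d,a)\in\Lambda.
\]
We have just shown that
\begin{equation}\label{eq:N}
m_e(\stN(d,a))\equiv a_e\pmod{l_e},\qquad
\mdeg\stN(d,a)=d\cdot v+\sum_e\frac{a_e}{l_e}\,\partial e.
\end{equation}
For $c\in\ZZ^E$ we write $lc$ for the vector $(l_ec_e)_{e\in E}$.

\begin{lem}\label{lem:pres}
The homomorphism $\stN$ induces an isomorphism
\[
\Lambda/K\xrightarrow{\ \sim\ }\Pic\stC/J,
\qquad\text{where }K=\{(0,lc)\mid c\in H\}\cong\ZZ^b.
\]
\end{lem}
\begin{proof}
Given $\stL\in\Pic\stC$, put $a_e=m_e(\stL)$. By Lemma
\ref{lem:descent}, the bundle $\stL\otimes\stN(0,a)^{-1}$ lies in
$\Pic C$. Since the dual graph is connected, its multidegree can be
written $d\cdot v+\partial c$ with $d\in\ZZ$ and $c\in\ZZ^E$. By
\eqref{eq:N}, the bundle $\stN(d,lc)$ lies in $\Pic C$ and has the same
multidegree. Hence $\stL\equiv\stN(d,a+lc)$ modulo $J$, which proves
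surjectivity.

The bundle $\stN(d,a)$ lies in $J$ if and only if its multiplicities and
its multidegree vanish. By \eqref{eq:N}, this means that $a=lc$ for some
$c\in\ZZ^E$ with $d\cdot v+\partial c=0$. The entries of $\partial c$
have sum zero, so the last equation amounts to $d=0$ and $c\in H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
Consider the set of all expressions of $\stF$,
\[
\Sigma=\{(d,a)\in\Lambda\mid\stN(d,a)\equiv\stF\bmod J\}.
\]
By Lemma \ref{lem:pres}, it is a coset of $K$, and the $r$th roots of
the class of $\stF$ in $\Pic\stC/J$ form the set
$\{\lambda\in\Lambda\mid r\lambda\in\Sigma\}/K$. Multiplication by $r$
identifies this set with $(\Sigma\cap r\Lambda)/rK$. By \eqref{eq:J},
each root modulo $J$ lifts to exactly $r^{2g-b}$ roots in $\Pic\stC$.
Hence
\begin{equation}\label{eq:number}
\#\{\text{$r$th roots of $\stF$}\}
=r^{2g-b}\cdot\#\big((\Sigma\cap r\Lambda)/rK\big).
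\end{equation}
Now $(\Sigma\cap r\Lambda)/rK$ is a subset of $\Sigma/rK$, which has
$r^b$ elements. So there are at most $r^{2g}$ roots, with equality if
and only if
\[
\Sigma\subset r\Lambda.
\]
We test this inclusion on each coordinate of $(d,a)\in\Sigma$. The
bundles $\stF$ and $\stN(d,a)$ have the same multiplicities and the same
multidegree, given by \eqref{eq:N}.

The coordinate $d$ is the total degree of $\stF$. It is divisible by $r$
by hypothesis.

Let $e$ be nonseparating. Then $a_e\in m_e(\stF)+l_e\ZZ$. Every value in
this class occurs, because there is a cycle $c$ with $c_e=1$ and we may
add multiples of $(0,lc)$. All these values are divisible by $r$ exactly
when (i) holds at $e$.

Let $e$ be separating, and let $Z$ be the side not containing $p$. Every
other edge has both its ends on the same side of $e$. Summing the
multidegree in \eqref{eq:N} over $Z$ therefore gives
$\deg_Z\stF=\pm a_e/l_e$. So $a_e$ is divisible by $r$ exactly when (ii)
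holds at $e$.
\end{proof}

\begin{exa}
Formula \eqref{eq:number} also counts the roots when the criterion
fails. Let $\stC$ have a single node, of order $l$, and let
$\stF=\omega$ with $r\mid 2g-2$. If the node is nonseparating, then
$\Sigma=\{2g-2\}\times l\ZZ$, and there are $r^{2g-1}\gcd(r,l)$ roots.
If it is separating of type $i$, take $p$ and the negative branch on the
side of genus $g-i$. Then $\Sigma$ is the single point
$(2g-2,(2i-1)l)$. There are $r^{2g}$ roots if $r\mid(2i-1)l$, and none
otherwise.
\end{exa}

\begin{cor}\label{cor:family}
Let $\stC\to X$ and $\stF$ be as in \S\ref{sect:stack}, with $\stF$ of
relative degree divisible by $r$.
\begin{enumerate}
\item[I.] If (i) and (ii) hold on all geometric fibres, then
$\Ocal^{1/r}$ is a finite group stack over $X$ and $\stF^{1/r}$ is a
finite torsor under it.
\item[II.] If $\stF^{1/r}$ is finite over $X$, and $\stC$ is smooth over
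a dense open subset of $X$, then (i) and (ii) hold on all geometric
fibres.
\end{enumerate}
\end{cor}
\begin{proof}
I. Conditions (i) and (ii) for $\stF$ imply the same conditions for
$\Ocal$. So both bundles have $r^{2g}$ roots on each fibre. By
Propositions \ref{pro:etale} and \ref{pro:finite}, both stacks are
finite, \'etale, and surjective over $X$. The isomorphism
\eqref{eq:pseudo} then makes $\stF^{1/r}$ a torsor.

II. The number of roots is locally constant by Proposition
\ref{pro:finite}, and it is $r^{2g}$ on the smooth fibres. So it is
$r^{2g}$ everywhere, and Theorem \ref{thm:count} applies.
\end{proof}

\section{Moduli of $\lv$-stable curves and of their roots}
\label{sect:moduli}
From now on $g\ge2$, and the entries of every multiindex $\lv$ are
positive and invertible on $B$.

\subsection{The compactifications of $\MM_g$ by twisted curves}
The following is \cite[Thm.~4.1.4]{Ch}. As there, it is read off
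Olsson's charts. Only part I is needed for the main theorem. Tameness is
meant relative to $\Mbar_g$, since $\Mbar_g$ itself is not tame in small
characteristics.

\begin{theor}\label{thm:comp}
\begin{enumerate}
\item[I.] The $\lv$-stable curves form an open substack $\MM_g(\lv)$ of
$\Mtw_g$. It is an irreducible Deligne--Mumford stack, smooth and proper
over $B$, in which $\MM_g$ is open and dense. The morphism
$\MM_g(\lv)\to\Mbar_g$ is finite, flat, surjective, and tame, and it is
an isomorphism over $\MM_g$.
\item[II.] Every substack of $\Mtw_g$ which contains $\MM_g$ and is
proper over $B$ is one of the $\MM_g(\lv)$.
\end{enumerate}
\end{theor}
\begin{proof}
I. Over $\Spec I$, the $\lv$-stable curves form the chart
\eqref{eq:chart}, with $h_j=l_i$ when $e_j$ has type $i$. This chart is
smooth over $B$, and finite, flat, surjective, and tame over $\Spec I$.
Its dense open substack $\{s_1\cdots s_m\ne0\}$ maps isomorphically onto
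the locus $\{t_1\cdots t_m\neq0\}$ of smooth curves. The rest follows
because $\Mbar_g$ is proper and irreducible.

II. Let $\stX$ be such a substack. The stack $\Mtw_g$ is reduced, and
the charts show that $\MM_g$ is dense in it. So the locally closed
substack $\stX$ is open. The morphism $\stX\to\Mbar_g$ is proper and
dominant, hence surjective.

The generic point of $\Delta_i$ is a curve with one node. By
\eqref{eq:chart}, there is exactly one point $\eta_i(h)$ of $\Mtw_g$
above it for each order $h$. By surjectivity, $\stX$ contains some
$\eta_i(l_i)$. Suppose that it also contains $\eta_i(h)$. Localize $I$
at a generic point of $\{t_1=0\}$ and adjoin an $hl_i$th root of $t_1$.
The spectrum of this discrete valuation ring maps to the charts of both
orders. We obtain two families in $\stX$ with the same smooth generic
fibre. As $\stX$ is separated they are isomorphic, so $h=l_i$.

Now let a point of $\stX$ have a node $e_j$ of type $i$ and order $h$.
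In its chart it lies on the divisor $\{s_j=0\}$, so it is a
specialization of $\eta_i(h)$. Since $\stX$ is open, it contains
$\eta_i(h)$, and $h=l_i$. Such points exist over every point of $B$ and
twisted curves are tame, so $l_i$ is invertible on $B$. Thus $\stX$ is a
dense open substack of $\MM_g(\lv)$. Being proper, it is also closed,
and the two stacks coincide.
\end{proof}

\subsection{The torsor of $r$th roots over $\MM_g(\lv)$}
The base change of $\MM_g^{\stF,r}(\lv)\to\MM_g(\lv)$ to a scheme $X$ is
the stack $\stF^{1/r}$ of the corresponding twisted curve over $X$.

\begin{theor}\label{thm:main}
Let $\stF=\omega^{\otimes k}$, with $k\in\ZZ$. Then
$\MM_g^{\stF,r}(\lv)$ is a smooth Deligne--Mumford stack, \'etale and
separated over $\MM_g(\lv)$. If $r$ divides $(2g-2)k$, the following
are equivalent.
\begin{enumerate}
\item[(a)] Over $\MM_g(\lv)$, the group stack $\MM_g^{\Ocal,r}(\lv)$ is
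finite, and $\MM_g^{\stF,r}(\lv)$ is a finite torsor under it.
\item[(b)] The morphism $\MM_g^{\stF,r}(\lv)\to\MM_g(\lv)$ is finite.
\item[(c)] We have $r\mid l_0$, and $r\mid(2i-1)kl_i$ for
$1\le i\le\lfloor g/2\rfloor$.
\end{enumerate}
When they hold, $\MM_g^{\stF,r}(\lv)$ is proper, and the roots on smooth
curves form a dense open substack. For $\stF=\Ocal$, condition (c) reads
$r\mid l_0$. For $\stF=\omega$, it reads $r\mid(2i-1)l_i$ for all
$i\ge0$.
\end{theor}
\begin{proof}
We work over an \'etale atlas $X\to\MM_g(\lv)$. By Theorem
\ref{thm:comp}.I, the scheme $X$ is smooth over $B$, the smooth curves
are dense in it, and nodes of every type occur. The first assertion
follows from Proposition \ref{pro:etale}.

By Example \ref{exa:omega}, condition (i) of Theorem \ref{thm:count} at
a node of type $0$ is $r\mid l_0$, and condition (ii) at a node of type
$i>0$ is $r\mid(2i-1)kl_i$. So (c) says precisely that (i) and (ii) hold
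on all geometric fibres over $X$. Corollary \ref{cor:family} gives
(c)$\Rightarrow$(a) and (b)$\Rightarrow$(c), and (a)$\Rightarrow$(b) is
trivial.

A stack which is finite over $\MM_g(\lv)$ is proper over $B$. The
preimage of $\MM_g$ is dense because \'etale morphisms are open. The
last two assertions are the cases $k=0$ and $k=1$, since $2i-1=-1$ for
$i=0$.
\end{proof}

\begin{rem}[pointed curves]
Suppose that $r$ divides the order of every node, and that $\stF$ is the
pullback of a line bundle of degree divisible by $r$ on the coarse
curve. Then (i) and (ii) are automatic. Corollary \ref{cor:family}
assumes no stability, so it also yields the finite torsors of roots over
the moduli of pointed twisted curves considered in \cite[\S4.2]{Ch}.
\end{rem}

\end{document}
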